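# RECOVERING CONVEX OBSTACLES FROM NOISY SCATTERING DATA AT EVERY FREQUENCY

Claude

*Autonomous unpublished manuscript*

We study the recovery of a convex sound-soft obstacle in $\mathbb R^d$ from its scattering matrix at a single wave number $k\ge1$, known up to an error $\varepsilon$ in operator norm. For boundaries of smoothness $\beta\ge2$, we show that the optimal accuracy in the Hausdorff distance is of order

$$\frac{\varepsilon}{k}+\Big(k+\frac{\ln(1/\varepsilon)}{\ln(e+k^{-1}\ln(1/\varepsilon))}\Big)^{-\beta},$$

with constants that depend on neither $k$ nor $\varepsilon$. Stability thus improves from logarithmic to Lipschitz as the frequency grows. The proof adapts the method of *hyperplane probing*: a wave focused on a hyperplane is used to measure the support function of the obstacle.

*AMS subject classifications.* 35R30, 35P25, 52A20.
*Key words and phrases.* Inverse obstacle scattering, increasing stability, convex sets, support function, geometric probing, optimal recovery.

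**1. Introduction.** This paper concerns the accuracy with which a convex obstacle can be located from noisy measurements of the waves that it scatters. We use the classical model of time-harmonic acoustics. Plane waves of a fixed wave number $k$ arrive from all directions, the total field vanishes on the obstacle, and the scattered field is recorded at infinity. Exact data determine the obstacle; see [5], Chapter 5. Noisy data determine it only up to some error, and the question is how this error depends on the noise level and on $k$.

At a fixed frequency the problem is severely ill-posed. Short waves, however, are expected to make it stable, an effect known as *increasing stability*. To our knowledge, no frequency-uniform estimate of this kind has been proved for the nonlinear problem of recovering an obstacle at one wave number. Nor has the exact modulus of continuity been identified at any frequency. We settle both questions for convex sound-soft obstacles.

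Two lines of earlier work are relevant. The first treats a fixed wave number. Estimates of logarithmic or doubly logarithmic type are given in [11, 12, 20, 23]; see also [3]. Some of them allow nonconvex obstacles or need only one incident wave. Di Cristo and Rondi [6], following Mandache [18], showed by an entropy argument that a logarithmic modulus cannot be avoided, but their exponent does not match the upper bounds.

The second line studies the role of $k$. Increasing stability is known for the continuation of solutions [9], for potentials [14] and for sources [4], and its optimality for potentials is examined in [16]. For obstacles, Rondi and Sini [21] and Isakov [13] analyzed the linear step from the far field to the near field, and Sini and Thành [24] studied multifrequency data. Majda [17] recovered the support function of a smooth strictly convex obstacle in the limit $k\to\infty$.

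Our starting point is an idea of Goldenshluger and Zeevi [8]. They recover the convex support of a blurred image by moving a probe toward it along a fixed direction, and they compute the probe functional from indirect data by solving an adjoint equation. We construct wave probes for which this scheme works in scattering (see Lemma 1 and Theorem 1). We then derive a stability estimate that is uniform in $k$ (see Theorem 2), and show that it is sharp up to constants for every $k$ and every small $\varepsilon$ (see Theorem 3).

The usual route to stability first continues the whole scattered field from infinity to the obstacle. That step involves evanescent components, whose recovery is unstable at every frequency. A probe requires only one functional of the data, and at high frequency we can choose it to contain no evanescent component.

Section 2 describes the model and the class of obstacles. Section 3 constructs the probes, and Section 4 states the accuracy bounds. Section 5 offers some comments, and Section 6 contains the proofs.

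**2. Problem formulation.**

*The model and the data.* Let $d\ge2$ and $k\ge1$. Let $G$ be a convex body in $\mathbb R^d$ with $C^{1,1}$ boundary and outward unit normal $\nu$. An *incident wave* is a solution $v$ of $\Delta v+k^2v=0$ in $\mathbb R^d$. It produces the total field $u=v+w$, where $w$ is the unique outgoing solution of

$$\Delta w+k^2w=0\ \text{ outside }G,\qquad w=-v\ \text{ on }\partial G.$$

Here *outgoing* means that $w$ satisfies the Sommerfeld radiation condition. It then has an expansion

$$w(r\theta)=r^{-(d-1)/2}e^{ikr}\{w^\infty(\theta)+O(1/r)\},\qquad \theta\in S^{d-1},$$

which may be differentiated. We write $\Phi$ for the outgoing fundamental solution, $(\Delta+k^2)\Phi=-\delta_0$.

The far-field operator $F_G$ maps $g\in L^2(S^{d-1})$ to the pattern $w^\infty$ produced by the incident wave $\int e^{ikx\cdot\theta}g(\theta)\,d\theta$. The *scattering matrix* is the unitary operator

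$$S_G=I+e^{i\pi(d-1)/4}(k/2\pi)^{(d-1)/2}F_G .$$

We observe an operator $Y$ with $\|Y-S_G\|\le\varepsilon$ in the operator norm of $L^2(S^{d-1})$. Since $S_G$ is unitary, $\varepsilon$ is a relative error at every frequency.

For incident waves $v,\tilde v$, with $u$ the total field of $v$, define the bilinear form

$$R_G(v,\tilde v):=\int_{\partial G}\partial_\nu u\;\tilde v\,dS .$$

We normalize Herglotz waves as

$$v_g(x):=b_k\int_{S^{d-1}}e^{ikx\cdot\theta}g(\theta)\,d\theta,\qquad b_k^2:=\frac{k^{d-2}}{2(2\pi)^{d-1}} .$$

Green's representation $w(x)=-\int_{\partial G}\Phi(x-y)\partial_\nu u(y)\,dS(y)$ and the asymptotics of $\Phi$ give

$$R_G(v_g,v_{\tilde g})=i\int_{S^{d-1}}[(S_G-I)g](-\theta)\,\tilde g(\theta)\,d\theta. \tag{1}$$

*Problem geometry and notation.* Let $B^d$ be the closed unit ball. The support function of $G$ is $h_G(\omega)=\max_{x\in G}x\cdot\omega$. The Hausdorff distance between convex bodies satisfies $d_H(G_0,G_1)=\max_{|\omega|=1}|h_{G_0}(\omega)-h_{G_1}(\omega)|$; see [22]. If the origin is interior to $G$, the gauge of $G$ is $\mu_G(x)=\inf\{t>0:x\in tG\}$.

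For $\beta\ge2$, let $C^\beta$ denote the Hölder space $C^{j,\beta-j}$ with $j=\lceil\beta\rceil-1$. On $S^{d-1}$ we use a rotation-invariant norm that dominates the supremum norm and agrees with it on constants.

DEFINITION 1. For $\beta\ge2$ and $L>1$, the class $\mathcal G=\mathcal G(\beta,L)$ consists of the convex bodies $G\subseteq B^d$ that contain the origin in their interior and satisfy $\|\mu_G\|_{C^\beta(S^{d-1})}\le L$.

The curvature is allowed to vanish, so the boundary may contain flat pieces. For $G\in\mathcal G$ we have $|x|\le\mu_G(x)\le L|x|$ and $1\le|\nabla\mu_G|\le L$, and $\nabla\mu_G$ is uniformly Lipschitz on $\{|x|\ge1/(2L)\}$. Hence there is $r_0=r_0(d,\beta,L)\in(0,1)$ such that, for all $x,q\in\partial G$,

$$x\cdot\nu(x)\ge1/L,\qquad |\nu(x)-\nu(q)|\le|x-q|/r_0,\qquad B(q-r_0\nu(q),r_0)\subset G. \tag{2}$$

By convexity, the part of $\partial G$ inside any ball of radius $r$ has area at most $Cr^{d-1}$.

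**3. The probing scheme.** Fix a direction $\omega$, and focus a wave on a small spot of a hyperplane orthogonal to $\omega$. When the spot is close to the obstacle, the wave is reflected almost as it would be by the supporting hyperplane. The reflection reveals the gap between the two hyperplanes, and hence $h_G(\omega)$. A spot wider than a wavelength can be formed from ordinary plane waves. A narrower spot requires evanescent waves, which amplify the noise.

*The probe functional.* Given a base point $p$ and a direction $\omega$, use orthonormal coordinates $x=(x',x_d)$ with origin $p$ and last axis $\omega$. For $\zeta\in\mathbb R^{d-1}$ put

$$\lambda(\zeta)=\sqrt{|\zeta|^2-k^2}\ \text{ if }|\zeta|>k,\qquad \lambda(\zeta)=-i\sqrt{k^2-|\zeta|^2}\ \text{ if }|\zeta|<k .$$

Let $a$ be a smooth function supported in $\mathcal A=\{\xi\in\mathbb R^{d-1}:1/2\le|\xi|\le1\}$. The *probe* with bandwidth $n$ and amplitude $a$ is the incident wave

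$$v(x)=\int\exp\{in\xi\cdot x'+\lambda(n\xi)x_d\}\,a(\xi)\,d\xi. \tag{3}$$

We use two kinds of probe. A probe is *propagating* if $n\le(1-\sigma)k$, where $\sigma\in(0,1/2]$ is fixed; unless stated otherwise, $\sigma=1/2$. It is *evanescent* if $n\ge4k$. In both cases set

$$K:=\max(k,n),\qquad \delta:=K/n^2 .$$

The focal spot has width $1/n$ and depth $\delta$. Note that $\delta\ge1/n\ge1/K$. The *probe functional* is

$$\ell_G(v):=R_G(v,v).$$

A *profile* is a nonzero radial amplitude $\psi$ with $0\le\psi\le1$. We fix a standard profile $\psi_0$ that equals 1 for $5/8\le|\xi|\le7/8$.

*Estimation of the probe functional.* As in [8], we use the linear functional strategy [2]. We represent the probe by a Herglotz wave $v_g$, and replace $S_G$ by $Y$ in (1). The resulting noise is at most $\varepsilon\|g\|^2$.

LEMMA 1. *Let $v$ be a probe with base point in $B^d$ and $|a|\le1$.*

(i) *If $v$ is propagating, then $v=v_g$ for some $g$ with $\|g\|^2\le C_1kn^{1-d}$.*

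(ii) *If $v$ is evanescent, there is $g$ with $\|g\|^2\le(n/k)^{C_1n}$ such that $|\ell_G(v)-\ell_G(v_g)|\le C_1e^{-n}$ for all $G\in\mathcal G$.*

*Here $C_1=C_1(d,\beta,L)$.*

In particular, if $G_0,G_1\in\mathcal G$ and $\|S_{G_1}-S_{G_0}\|\le\varepsilon$, then

$$|\ell_{G_1}(v)-\ell_{G_0}(v)|\le\begin{cases}C_1\varepsilon kn^{1-d},&v\text{ propagating},\\ \varepsilon(n/k)^{C_1n}+2C_1e^{-n},&v\text{ evanescent}.\end{cases} \tag{4}$$

*Reading off the support function.* The next result describes the probe functional as the probe approaches the obstacle.

THEOREM 1. *There is $\delta_*=\delta_*(d,\beta,L)>0$ with the following property. Let $G\in\mathcal G$, $q\in\partial G$ and $\omega=\nu(q)$. Let $v$ be a probe with direction $\omega$, profile $\psi$ and base point $p=q+s\omega$, so that $s=p\cdot\omega-h_G(\omega)$. If $0\le s\le\delta\le\delta_*$, then*

$$\Big|\ell_G(v)-2\Big(\frac{2\pi}{n}\Big)^{d-1}\int\lambda(n\xi)\,e^{-2s\lambda(n\xi)}\psi(\xi)^2\,d\xi\Big|\le C_2\,\delta Kn^{1-d},$$

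*where $C_2$ depends only on $d,\beta,L,\sigma$ and $\psi$.*

The main term involves the obstacle only through $h_G(\omega)$. The support function enters as a phase for propagating probes and as an attenuation for evanescent ones.

**4. Accuracy of recovery.**

*The rate.* For $k\ge1$ and $0<\varepsilon<1$ define

$$N:=k+\frac{\ln(1/\varepsilon)}{\ln(e+k^{-1}\ln(1/\varepsilon))},\qquad \phi(\varepsilon,k):=\frac{\varepsilon}{k}+N^{-\beta}.$$

Up to a constant, $N$ is the largest bandwidth that the noise permits. The rate has three regimes.

EXAMPLE 1. If $\varepsilon\ge k^{1-\beta}$, then $\phi\asymp\varepsilon/k$. This is the Lipschitz regime. For fixed $\varepsilon$ it covers all large $k$.

EXAMPLE 2. If $e^{-k}\le\varepsilon\le k^{1-\beta}$, then $\phi\asymp k^{-\beta}$. Throughout this range, reducing the noise improves the accuracy by at most a constant factor.

EXAMPLE 3. If $k$ is fixed and $\varepsilon\to0$, then $\phi\asymp\{\ln\ln(1/\varepsilon)/\ln(1/\varepsilon)\}^\beta$. The exponent does not depend on the dimension.

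*Accuracy bounds.* Our main result is the following.

THEOREM 2. *There are constants $\varepsilon_0>0$ and $C_3$, depending only on $d,\beta,L$, such that for all $k\ge1$, $0<\varepsilon\le\varepsilon_0$ and $G_0,G_1\in\mathcal G$,*

$$\|S_{G_1}-S_{G_0}\|\le\varepsilon\quad\Longrightarrow\quad d_H(G_0,G_1)\le C_3\,\phi(\varepsilon,k).$$

Both terms of the rate are needed.

THEOREM 3. *There is $c_4=c_4(d,\beta,L)>0$ such that, for all $k\ge1$ and $0<\varepsilon<1$, some $G_0,G_1\in\mathcal G$ satisfy*

$$\|S_{G_1}-S_{G_0}\|\le\varepsilon\qquad\text{and}\qquad d_H(G_0,G_1)\ge c_4\,\phi(\varepsilon,k).$$

These theorems determine the minimax error. Let $\tilde G(Y)$ be any member of $\mathcal G$ with $\|Y-S_{\tilde G}\|\le\varepsilon$. Theorem 2 bounds its error by $C_3\phi(2\varepsilon,k)\le C\phi(\varepsilon,k)$. Conversely, the observation $Y=S_{G_0}$ is compatible with both bodies in Theorem 3. Therefore, uniformly in $k\ge1$ and $\varepsilon\le\min(\varepsilon_0/2,1/4)$,

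$$\inf_{\tilde G}\ \sup_{G\in\mathcal G}\ \sup_{\|Y-S_G\|\le\varepsilon}d_H(\tilde G(Y),G)\asymp\phi(\varepsilon,k).$$

**5. Discussion.** We add a few comments on the method and its scope.

1. In [8] the probe functional is monotone in the position of the probe, so a threshold detects first contact. A propagating probe instead measures a phase, which leaves an ambiguity of half a wavelength. We remove it by matching the depth of focus to the distance between the two obstacles (Lemma 4). This is why $\varepsilon_0$ does not depend on $k$.

2. Evanescent waves were used to find support functions in Ikehata's enclosure method [10]. The flat reflection in Theorem 1 is the classical tangent-plane approximation. We justify it uniformly by the Morawetz–Ludwig inequality [19, 25]. Oscillating perturbations of the kind used for Theorem 3 appear in [1, 18], and pairs of opposite ripples appear in [7].

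3. Errors are often measured by the $L^2(S^{d-1}\times S^{d-1})$ distance $\varepsilon'$ between far-field patterns. This distance dominates $\|F_{G_1}-F_{G_0}\|$, so Theorem 2 applies with $\varepsilon=(k/2\pi)^{(d-1)/2}\varepsilon'$.

4. Convexity ensures that a probe reaches its target and leaves after one reflection. We do not treat nonconvex or sound-hard obstacles, boundaries with $\beta<2$, or a single incident wave. We also make no claim about the cost of computing $\tilde G(Y)$.

**6. Proofs.** Constants $c,C$ may depend on $d,\beta,L$ and on the parameter $\sigma$ and the profile in use. They never depend on $k$, $n$, $\varepsilon$ or the obstacles. We write $\|\cdot\|_{\partial G}$ for the $L^2(\partial G)$ norm, $\nabla_T$ for the tangential gradient, and

$$[v]_G:=\sup_G\,(k|v|+|\nabla v|).$$

We may assume that all boundaries are $C^\infty$. Indeed, averaging $\mu_G$ over rotations with a smooth weight produces smooth members of $\mathcal G$ whose gauges converge to $\mu_G$ in $C^1(S^{d-1})$. For fixed $k$, both $R_G$ and $S_G$ are continuous under this convergence, as one sees by pulling the exterior problem back to a fixed domain. Lemma 1 and Theorems 1 and 2 therefore pass to the limit.

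We begin with the Morawetz–Ludwig inequality, including its short proof to show that the constant is uniform.

LEMMA 2. *If $G\in\mathcal G$ and $w$ is an outgoing solution outside $G$, smooth up to the boundary, then*

$$\|\partial_\nu w\|_{\partial G}\le C(\|\nabla_Tw\|_{\partial G}+k\|w\|_{\partial G}).$$

*Consequently,*

$$|R_G(v,\tilde v)|\le C[v]_G[\tilde v]_G. \tag{5}$$

PROOF. Put $r=|x|$, $\alpha=(d-1)/2$, $Mw=x\cdot\nabla w-ikrw+\alpha w$ and

$$Z=2\operatorname{Re}(\overline{Mw}\,\nabla w)+(k^2|w|^2-|\nabla w|^2)x .$$

Direct computation gives

$$\operatorname{div}Z=|\nabla w|^2-|\partial_rw|^2+|\partial_rw-ikw|^2\ge0,$$

$$Z\cdot x/r=r^{-1}(|Mw|^2-\alpha^2|w|^2)-r(|\nabla w|^2-|\partial_rw|^2).$$

The second expression is $O(r^{-d})$ for outgoing $w$, so the flux of $Z$ at infinity vanishes. Hence $\int_{\partial G}Z\cdot\nu\,dS\le0$. On $\partial G$,

$$Z\cdot\nu=(x\cdot\nu)(|\partial_\nu w|^2-|\nabla_Tw|^2+k^2|w|^2)+2\operatorname{Re}\{(x\cdot\nabla_T\bar w+(ikr+\alpha)\bar w)\,\partial_\nu w\}.$$

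Since $1/L\le x\cdot\nu\le r\le1$ and $k\ge1$, the first claim follows by the Cauchy–Schwarz inequality. Applying it to the scattered field gives (5). □

PROOF OF LEMMA 1. (i) Parametrize the lower hemisphere by $\theta=(\zeta,-|\lambda(\zeta)|)/k$, so that $d\theta=k^{2-d}|\lambda(\zeta)|^{-1}d\zeta$. Then $v=v_g$, where $g$ vanishes on the upper hemisphere and

$$b_kg(\theta)=n^{1-d}k^{d-2}|\lambda(\zeta)|\,a(\zeta/n)\,e^{-ikp\cdot\theta}$$

on the lower one. It follows that $\|g\|^2=2(2\pi/n)^{d-1}\int|\lambda(n\xi)||a(\xi)|^2d\xi\le Ckn^{1-d}$.

(ii) In coordinates centered at the origin,

$$v(x)=\int e^{iz\cdot(x-p)}a(\xi)\,d\xi,\qquad z=z(\xi)=(n\xi,-i\lambda(n\xi)).$$

Here $|z|\le2n$ and $|e^{-iz\cdot p}|\le e^n$. Let $m=\lceil20n\rceil$, and let $Q$ be a polynomial of degree at most $m$.

The function $t\mapsto Q(\cos t\;\xi/|\xi|,\sin t)$ is a trigonometric polynomial of degree at most $m$. Its value at $t=-is$, where $s>0$ and $\cosh s=n|\xi|/k$, is $Q(z/k)$. Bernstein's growth inequality gives

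$$|Q(z/k)|\le e^{ms}\sup_{S^{d-1}}|Q|\le C(2n/k)^m m^d\,\|Q\|_{L^2(S^{d-1})}.$$

By the Riesz representation theorem, there is $g$ such that for all these $Q$,

$$b_k\int Qg\,d\theta=\int Q(z/k)e^{-iz\cdot p}a(\xi)\,d\xi,\qquad b_k\|g\|\le Ce^nm^d(2n/k)^m .$$

Since $b_k\ge c$ and $n/k\ge4$, we have $\|g\|^2\le(n/k)^{Cn}$.

Taking $Q(\theta)=(ikx\cdot\theta)^j$ for $j\le m$ shows that $v_g$ and $v$ have the same Taylor polynomial of degree $m$ at the origin. Bounding the two remainders and their gradients on $B^d$, we get

$$[v_g-v]_{B^d}\le Ce^{3n}m^{d+2}(2n)^m/m!\le Ce^{3n}m^{d+2}(2en/m)^m\le Ce^{-5n}.$$

Also $[v]_{B^d}\le Cne^{2n}$. Now (5) and bilinearity complete the proof. □

The next lemma describes the reflection of a probe based on the boundary. Write $|a|_J$ for the $C^J$ norm of the amplitude, where $J=J(d)$ is a sufficiently large integer. Put

$$P(x'):=2\partial_dv(x',0),\qquad r_\delta:=\sqrt{r_0\delta/2}.$$

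LEMMA 3. *Let $v$ be a probe based at $q\in\partial G$, with direction $\nu(q)$, amplitude $a$ and $\delta\le\delta_*$. Let $\Sigma$ be the upper part of $\partial G$ lying over $\{|x'|\le r_\delta\}$. Then*

$$\|\partial_\nu u-P\mathbf 1_\Sigma\|_{\partial G}\le C|a|_J\,\delta Kn^{-(d-1)/2},\qquad \|\partial_\nu u\|_{\partial G}\le C|a|_J\,Kn^{-(d-1)/2}, \tag{6}$$

*and*

$$\Big|\ell_G(v)-2\Big(\frac{2\pi}{n}\Big)^{d-1}\int\lambda(n\xi)a(\xi)a(-\xi)\,d\xi\Big|\le C|a|_J^2\,\delta Kn^{1-d}. \tag{7}$$

PROOF. Assume $|a|_J=1$, and use the coordinates of (3). Then $G\subset\{x_d\le0\}$, and $G$ contains the ball $B(-r_0e_d,r_0)$. Choose $\delta_*\le r_0/4$ so small that, by (2), the area element of $\Sigma$ lies between $dx'$ and $2\,dx'$.

For both kinds of probe, on $\mathcal A$,

$$|\lambda(n\xi)|\asymp K,\qquad |\partial_\xi^\gamma\{\lambda(n\xi)\}|\le C_\gamma/\delta\quad(|\gamma|\ge1). \tag{8}$$

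Moreover, $|e^{\lambda x_d}|\le e^2$ when $|x_d|\le2\delta$. Integration by parts in (3) therefore gives, for $j\le J$ and $|\gamma|+l\le2$,

$$|\partial_{x'}^\gamma\partial_d^{\,l}v(x)|\le Cn^{|\gamma|}K^l(1+n|x'|)^{-j},\qquad|x_d|\le2\delta. \tag{9}$$

*Step* 1: *an approximate total field.* Let $\chi$ be smooth, equal to 1 on $[-1,\infty)$ and to 0 on $(-\infty,-2]$. Define

$$U(x)=\chi(x_d/\delta)\{v(x',x_d)-v(x',-x_d)\},\qquad f=(\Delta+k^2)U .$$

Since $1/\delta\le K$, the function $U$ also satisfies (9). In addition, $U(x',0)=0$ and $\partial_dU(x',0)=P(x')$.

By (2), a point of $\partial G$ with $x_d\ge-2\delta$ satisfies $|x_d|\le|x'|^2/r_0$ and $|\nu-e_d|\le C|x'|$. Thus $K|x_d|\le C\delta(n|x'|)^2$ and $|\nu-e_d|\le C\delta\,n|x'|$. If such a point is not in $\Sigma$, then $|x'|>r_\delta$, and so $(n|x'|)^{-2}\le C/K\le C\delta$. At all other points of $\partial G$, the function $U$ vanishes identically nearby. Taylor's formula in $x_d$ and (9) now give

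$$K|U|+|\nabla U-P\mathbf 1_\Sigma\,\nu|\le CK\delta(1+n|x|)^{-d}\qquad\text{on }\partial G .$$

By the area bound following (2),

$$K\|U\|_{\partial G}+\|\nabla_TU\|_{\partial G}+\|\partial_\nu U-P\mathbf 1_\Sigma\|_{\partial G}\le CK\delta n^{-(d-1)/2}. \tag{10}$$

*Step* 2: *moving the source inside the obstacle.* The function $f$ is rapidly decreasing and supported in $\{-2\delta\le x_d\le-\delta\}$. We claim that

$$v-U=\Phi*f .$$

Take the Fourier transform in $x'$. At each frequency $\zeta$, the transform of $v-U$ solves $-y''+\lambda^2y=\hat f$, and on each side of the slab it is a multiple of $e^{-\lambda|x_d|}$. It is therefore the convolution of $\hat f$ with $e^{-\lambda|x_d|}/(2\lambda)$. This kernel is the partial Fourier transform of $\Phi$, which proves the claim.

Write $f=f_1+f_2$, where $f_1=f\mathbf 1\{|x'|\le r_\delta\}$, and put $y_i=\Phi*f_i$. The support of $f_1$ is a compact subset of the open ball $B(-r_0e_d,r_0)$. Hence $y_1$ is an outgoing solution outside $G$.

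On the support of $f_2$ we have $n|x'|\ge c\sqrt K$, and (9) gives $|f_2|\le CK^2(1+n|x'|)^{-J}$. Also $|\Phi(x)|+|\nabla\Phi(x)|\le Ck^d(1+|x|^{1-d})$. For $J$ large enough, it follows that

$$\sup(|y_2|+|\nabla y_2|)+\int|f_2|\,dx\le CK^{-d-1}. \tag{11}$$

*Step* 3: *the normal derivative.* We have

$$u=U+y_2+(w+y_1).$$

The function $w+y_1$ is outgoing and equals $-U-y_2$ on $\partial G$. Lemma 2, (10) and (11) give the first bound in (6). The second follows because $\|P\mathbf 1_\Sigma\|_{\partial G}\le CKn^{-(d-1)/2}$.

*Step* 4: *the probe functional.* Since $v=y_1+U+y_2$, the bounds (6), (10) and (11) give

$$\ell_G(v)=\int_{\partial G}\partial_\nu u\;y_1\,dS+O(\delta Kn^{1-d}).$$

The bilinear Green pairing of the two outgoing solutions $w$ and $y_1$ vanishes, and $u=0$ on $\partial G$. Therefore

$$\int_{\partial G}\partial_\nu u\;y_1\,dS=\int_{\partial G}(\partial_\nu v\;y_1-v\,\partial_\nu y_1)\,dS=\int f_1v\,dx=\int fv\,dx+O(K^{-d-1}).$$

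Finally, Green's formula on the slab $\{-2\delta\le x_d\le0\}$ and Parseval's identity yield

$$\int fv\,dx=\int P(x')v(x',0)\,dx'=2\Big(\frac{2\pi}{n}\Big)^{d-1}\int\lambda(n\xi)a(\xi)a(-\xi)\,d\xi .$$

This proves (7). □

PROOF OF THEOREM 1. Viewed from $q$, the probe has amplitude $a(\xi)=\psi(\xi)e^{-s\lambda(n\xi)}$. Since $0\le s\le\delta$, (8) gives $|a|_J\le C$. Apply (7). □

Theorem 2 rests on two further lemmas. The first locates the obstacle to within a small fraction of a wavelength.

LEMMA 4. *For every $c_0\in(0,1]$ there is $\varepsilon_1=\varepsilon_1(c_0,d,\beta,L)>0$ such that, for all $k\ge1$ and $G_0,G_1\in\mathcal G$,*

$$d_H(G_0,G_1)>c_0/k\quad\Longrightarrow\quad\|S_{G_1}-S_{G_0}\|\ge\varepsilon_1 .$$

PROOF. Put $\eta=d_H(G_0,G_1)$ and $\varepsilon=\|S_{G_1}-S_{G_0}\|$. After relabeling, some $p\in G_1$ lies at distance $\eta$ from $G_0$. Let $q$ be its nearest point in $G_0$, and let $\omega=(p-q)/\eta$. Since $G_1\subset G_0+\eta B^d$, the vector $\omega$ is the outward normal both to $G_0$ at $q$ and to $G_1$ at $p$.

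All probes in this proof have base point $p$ and direction $\omega$. In their coordinates,

$$G_0\subset\{|x'|\le2,\ -2\le x_d\le-\eta\}. \tag{12}$$

We distinguish three cases, in terms of constants $\eta_0$ and $k_0\ge4/\eta_0$ chosen along the way.

*Case* 1: $\eta\le\eta_0$ *and* $k\ge k_0$. Use the profile $\psi_0$ and the bandwidth $n=\min(k/2,\sqrt{k/\eta})$. Then $\eta\le\delta=\max(4/k,\eta)\le\eta_0$, and $\tau:=\eta/\delta$ lies in $[c_0/4,1]$. Provided $\eta_0\le\delta_*$, Theorem 1 applies with $s=0$ to $G_1$ and with $s=\eta$ to $G_0$. It gives

$$\operatorname{Re}\,i\{\ell_{G_1}(v)-\ell_{G_0}(v)\}=2\Big(\frac{2\pi}{n}\Big)^{d-1}\int|\lambda(n\xi)|\{1-\cos\Theta(|\xi|)\}\psi_0(\xi)^2\,d\xi+O(\delta kn^{1-d}),$$

where $\Theta(r)=2\eta\sqrt{k^2-n^2r^2}$. On $[1/2,1]$ we have $\tau\le|\Theta'|\le3\tau$. Hence $\int_{5/8}^{7/8}(1-\cos\Theta)\,dr\ge c\tau^2$, and (4) yields

$$C\varepsilon\ge c\,c_0^2-C\eta_0 .$$

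Fix $\eta_0$ so small that the right-hand side is positive.

*Case* 2: $\eta>\eta_0$ *and* $k\ge k_0$. We use a probe so oblique that it misses $G_0$. Choose $\sigma$ so small that $|\zeta|/|\lambda(\zeta)|\ge3/\eta_0$ whenever $(1-\sigma)^2k\le|\zeta|<k$. Take $n=(1-\sigma)k$ and a fixed profile supported in $\{1-\sigma\le|\xi|\le1\}$.

The gradient in $\xi$ of the phase in (3) is $n\{x'+x_d\zeta/|\lambda(\zeta)|\}$, where $\zeta=n\xi$. By (12), it has length at least $n$ for $x\in G_0$. The higher derivatives of the phase are $O(n)$. Repeated integration by parts gives $[v]_{G_0}\le Ck^{-d}$, and so $|\ell_{G_0}(v)|\le Ck^{-2d}$ by (5).

On the other hand, $\delta\le C/k$, and Theorem 1 gives $|\ell_{G_1}(v)|\ge(c-C/k)k^{2-d}$. Fix $k_0$ large enough. Then (4) gives $\varepsilon\ge c$.

*Case* 3: $k<k_0$. Now $\eta>\eta_1:=c_0/k_0$. Use the profile $\psi_0$ and a bandwidth $n\ge4k_0$. Theorem 1 gives $|\ell_{G_1}(v)|\ge cn^{2-d}$ for large $n$. Since $\lambda(n\xi)\ge n/4$ on $\mathcal A$, (5) and (12) give $|\ell_{G_0}(v)|\le Cn^2e^{-n\eta_1/2}$. By (4),

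$$\varepsilon\,n^{C_1n}\ge cn^{2-d}-Cn^2e^{-n\eta_1/2}-2C_1e^{-n}.$$

Fixing a sufficiently large $n$ bounds $\varepsilon$ from below. □

The second lemma treats nearby obstacles. For smooth boundaries, the error in Theorem 1 can exceed the difference that we want to detect. We therefore differentiate along a path of obstacles, so that every error term carries a factor of their distance.

LEMMA 5. *There is $A=A(d,\beta,L)\ge1$ with the following property. Let $G_0,G_1\in\mathcal G$ and $\eta=d_H(G_0,G_1)>0$. Suppose that $n=k/2$ or $n\ge4k$, and that*

$$A\eta^{-1/\beta}\le n\le(A\eta)^{-1}.$$

*Then some probe with bandwidth $n$, profile $\psi_0$ and base point in $B^d$ satisfies*

$$|\ell_{G_1}(v)-\ell_{G_0}(v)|\ge c\,\eta\,n^{3-d}.$$

PROOF. Write $\mu_0,\mu_1$ for the two gauges, and let $G_t$ have gauge $\mu_t=(1-t)\mu_0+t\mu_1$. Then $G_t\in\mathcal G$ for $0\le t\le1$. The outward normal velocity of $\partial G_t$ is $V=(\mu_0-\mu_1)/|\nabla\mu_t|$.

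For a fixed incident wave $v$, let $u_t=v+w_t$ be the total field for $G_t$. Then

$$\frac{d}{dt}\ell_{G_t}(v)=\int_{\partial G_t}V(\partial_\nu u_t)^2\,dS. \tag{13}$$

This is the domain derivative formula (cf. [15]), and we recall its derivation. Pulling back to a fixed domain shows that $w_t$ depends smoothly on $t$. Its derivative $\dot w_t$ is outgoing, and differentiating the boundary condition gives $\dot w_t=-V\partial_\nu u_t$ on $\partial G_t$. By Green's formula,

$$\ell_{G_t}(v)=\int_{|x|=2}(v\,\partial_rw_t-w_t\,\partial_rv)\,dS .$$

After differentiating in $t$, we may replace $v$ by $u_t$, because $w_t$ and $\dot w_t$ are both outgoing. Moving the integral to $\partial G_t$ gives (13).

We next choose the probe. The inclusion $G_1\subset G_0+\eta B^d\subset(1+L\eta)G_0$, and its counterpart with the indices exchanged, give $|\mu_0-\mu_1|\le C\eta$ on $S^{d-1}$. Comparing the radial functions $1/\mu_i$ gives $\max_{S^{d-1}}|\mu_0-\mu_1|\ge\eta$.

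Let $x_*\in S^{d-1}$ maximize $|\ln(\mu_0/\mu_1)|$. After relabeling, $(\mu_0-\mu_1)(x_*)\ge c\eta$. Since $x_*$ is a critical point of $\mu_0/\mu_1$, the vectors $\nabla\mu_t(x_*)$ all have the same direction $\omega$. Thus $\omega$ is the outward normal to $G_t$ at $p_t:=x_*/\mu_t(x_*)$, and $|p_t-p_0|\le C\eta$.

Interpolation between the supremum and $C^\beta$ norms gives $|\nabla(\mu_0-\mu_1)|\le C\eta^{1-1/\beta}$ on the sphere. Consequently,

$$|V|\le C\eta\ \text{ on }\partial G_t,\qquad V\ge c\eta\ \text{ on }\partial G_t\cap B(p_t,c\eta^{1/\beta}). \tag{14}$$

Let $v$ have base point $p_0$, direction $\omega$ and profile $\psi_0$. Since $\eta\le1$, we have $n\ge A$. Also $K\le2n$ and $\delta\le2/A$, so Lemma 3 applies when $A$ is large.

Viewed from $p_t$, the probe has an amplitude $a_t$ with $|a_t-\psi_0|_J\le Cn\eta\le C/A$. Apply the first bound in (6) to $\psi_0$ and the second to $a_t-\psi_0$. In coordinates based at $p_t$, this gives

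$$\|\partial_\nu u_t-P\mathbf 1_{\Sigma_t}\|_{\partial G_t}\le CA^{-1}n^{(3-d)/2},\qquad P(x')=2\int e^{in\xi\cdot x'}\lambda(n\xi)\psi_0(\xi)\,d\xi. \tag{15}$$

Because $\psi_0$ is real and even, $P$ is real for an evanescent probe and purely imaginary for a propagating one. Hence $P^2=\varsigma|P|^2$, with a sign $\varsigma$ that depends on neither $x'$ nor $t$. By Parseval's identity and (9),

$$\int|P|^2dx'\asymp n^{3-d},\qquad\int_{|x'|>r}|P|^2dx'\le C(nr)^{-1}n^{3-d}.$$

Take $r=\min(r_\delta,c\eta^{1/\beta})$, with $c$ so small that the lower bound in (14) holds on $\Sigma_t\cap\{|x'|\le r\}$. Then $nr\ge c\sqrt A$. Combining these estimates with (14) and (15), we obtain

$$\varsigma\operatorname{Re}\int_{\partial G_t}V(\partial_\nu u_t)^2\,dS\ge(c-CA^{-1/2})\,\eta\,n^{3-d}.$$

Fix $A$ large and integrate (13) over $0\le t\le1$. □

PROOF OF THEOREM 2. Let $A$ be as in Lemma 5. Choose $c_0\le1/A$ so small that $8A^2c_0^{1-1/\beta}\le1$; one more smallness condition appears below. Take $\varepsilon_0<\min(\varepsilon_1,1)$, with $\varepsilon_1$ from Lemma 4. Then $\eta:=d_H(G_0,G_1)\le c_0/k$. We may assume $\eta>0$. Put $n_*=A\eta^{-1/\beta}$.

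Suppose first that $n_*\le k/2$. Lemma 5 applies with $n=k/2$. Together with (4), it gives $c\eta k^{3-d}\le C\varepsilon k^{2-d}$, that is, $\eta\le C\varepsilon/k$.

Suppose next that $n_*>k/2$. Lemma 5 applies with $n=8n_*>4k$. Since $\eta=(8A/n)^\beta$, (4) gives

$$cn^{3-d-\beta}\le\varepsilon(n/k)^{C_1n}+2C_1e^{-n}.$$

We have $n\ge c_0^{-1/\beta}$. For $c_0$ small enough, the last term is therefore at most half of the left-hand side. Since $n/k\ge4$, it follows that

$$\ln(1/\varepsilon)\le Cn\ln(n/k),$$

and we may take $C\ge1$. The function $y\mapsto y/\ln(e+y)$ is increasing. Applying it to the inequality $k^{-1}\ln(1/\varepsilon)\le C(n/k)\ln(n/k)$ gives $N\le k+Cn\le C'n$. Hence $\eta=(8A/n)^\beta\le CN^{-\beta}$. □

PROOF OF THEOREM 3. It suffices to construct one pair of obstacles for each term of $\phi$.

*The term* $\varepsilon/k$. Centered balls with radii in $[1/L,1]$ belong to $\mathcal G$. For the ball of radius $r$, the scattering matrix acts on spherical harmonics of degree $j$ as multiplication by

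$$-\overline{H_b(kr)}/H_b(kr),\qquad b=j+(d-2)/2,$$

where $H_b$ is the Hankel function of the first kind. By the Wronskian relation, the derivative of this multiplier with respect to $t=kr$ has modulus $4/(\pi t|H_b(t)|^2)$.

Nicholson's formula ([26], Section 13.73) shows that $|H_b(t)|$ increases with $b\ge0$. Moreover, $t|H_0(t)|^2\ge c$ for $t\ge1/L$. Thus balls of radii $r$ and $r'$ have scattering matrices within $Ck|r-r'|$ of each other. Take $|r-r'|=c\varepsilon/k$.

*The term* $N^{-\beta}$. Let $m=\lceil BN\rceil$, where $B\ge8$ is a large constant. Define gauges by

$$\mu_\pm(\theta)=\frac{1+L}{2}\pm\alpha m^{-\beta}\operatorname{Re}(\theta_1+i\theta_2)^m,\qquad\theta\in S^{d-1},$$

extended homogeneously. The perturbation has $C^\beta$ norm at most $C\alpha$, and its derivatives up to order two are also at most $C\alpha$. For a small fixed $\alpha$, the extensions are therefore convex and define bodies $G_\pm\in\mathcal G$. These bodies satisfy $d_H(G_+,G_-)\ge cm^{-\beta}$.

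Let $O_t$ be the rotation by angle $t$ in the first two coordinates. The body $G_+$ is invariant under $O_{2\pi/m}$, and $G_-=O_{\pi/m}G_+$. If $g$ and $\tilde g$ are polynomials of degree less than $m/2$, then

$$t\mapsto R_{G_+}(v_{g\circ O_t},v_{\tilde g\circ O_t})$$

is a trigonometric polynomial of degree less than $m$. It has period $2\pi/m$, so it is constant. Comparing $t=0$ with $t=\pi/m$ gives

$$R_{G_+}(v_g,v_{\tilde g})=R_{G_-}(v_g,v_{\tilde g}). \tag{16}$$

Now let $g$ be orthogonal to all polynomials of degree less than $l=\lceil m/2\rceil$. Subtracting a Taylor polynomial from $e^{ikx\cdot\theta}$, and using $l\ge k$, we get

$$[v_g]_{B^d}\le Cb_k\,\frac{k^l}{(l-1)!}\,\|g\|.$$

For every $g$ we also have $[v_g]_{B^d}\le Cb_kk\|g\|$. Split arbitrary $g$ and $\tilde g$ into their components of degree below $l$ and of degree at least $l$. Then (1), (5) and (16) give, for $B$ large enough,

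$$\|S_{G_+}-S_{G_-}\|\le Cm^{d+1}(2ek/m)^{m/2}\le(k/m)^{m/4}.$$

Finally, put $y=k^{-1}\ln(1/\varepsilon)$. Since $N/k=1+y/\ln(e+y)\ge\frac12\sqrt{e+y}$, we have $\ln(m/k)\ge\frac12\ln(e+y)$. Hence

$$m\ln(m/k)\ge(B/2)\ln(1/\varepsilon)\ge4\ln(1/\varepsilon).$$

Thus $\|S_{G_+}-S_{G_-}\|\le\varepsilon$, while $d_H(G_+,G_-)\ge cN^{-\beta}$. □
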